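\documentclass{birkjour}
\usepackage{amssymb,amsfonts,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cic}{C_{\rm mp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Bounded cosine families and semigroups]{On bounded cosine families and semigroups in $C(K)$ and $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cosine family generated by an arbitrary realization of a regular second order differential operator in $C[0,1]$ is bounded if and only if it is a finite sum of periodic operator functions multiplied by imaginary exponentials. This follows from a structure theorem for cosine families and semigroups in $C(K)$ and $L^1$, which needs neither positivity nor translation invariance. We also find rates of growth. The moments-preserving cosine family of Bobrowski and Mugnolo grows exactly like $t^{1/4}$. Waves on a compact metric graph are either bounded or grow at least like $t^{1/2}$, and on a generic graph with $N$ edges the exact rate is $t^{(N-1)/2}$.
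\end{abstract}

\maketitle

\section{Introduction}

The wave equation in one space dimension is well posed in the supremum norm under a great variety of side conditions. Lord Kelvin's method of images \cite{kelvin} explains this by reducing the equation to d'Alembert's formula. Bobrowski and Mugnolo \cite{BM} used the method to construct the cosine family $\cic$ in $C[0,1]$ that preserves the moments of order $0$ and $1$. Other moments and functionals were later treated in \cite{BG,BGM}, and Robin conditions had been studied in \cite{CKW}.

These constructions proceed one reflection at a time, and say little about large times. In \cite{BM} the heat semigroup related to $\cic$ is shown to converge, but it is left open whether $\cic$ itself is bounded. The spectral theorem, which settles such questions in $L^2$, does not control the amplitude of a wave.

In this paper we prove that, in the supremum norm, the only reason for boundedness is periodicity. Let $(C(t))_{t\in\R}$ be a cosine family in $C([0,1],\C^N)$ or $L^1([0,1],\C^N)$, generated by a restriction of a regular second order differential operator. We assume nothing about the conditions that define the restriction. Then the family is bounded if and only if
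\begin{equation}\label{intro}
C(t)=\e^{i\alpha_1t}V_1(t)+\dots+\e^{i\alpha_nt}V_n(t),
\end{equation}
where the $\alpha_j$ are real and the $V_j$ are strongly continuous periodic operator functions. In particular, the frequencies of a bounded family lie in finitely many arithmetic progressions. The same holds, up to a term tending to zero, for semigroups generated by first order systems. These include flows in networks and linear delay equations.

Both statements follow from the main result, Theorem \ref{tmain}. It concerns cosine families and semigroups with compact resolvent in $C(K)$ or $L^1$, and requires only that the eigenfunctions do not concentrate on small sets. Its analogue in $L^p$ is false for every $1<p<\infty$.

Conclusions of this type are classical in two situations. For positive semigroups they come from Perron--Frobenius theory; see \cite{nagel}, and \cite{KrS} for networks. For translation invariant operators and subspaces they come from the theorems of Beurling and Helson \cite{BH} and of Cohen \cite{cohen}; see \cite{rosenthal,KP} for complemented invariant subspaces, and \cite{sanders} for a recent quantitative version of the Beurling--Helson theorem. We assume neither kind of structure. The new step is to build, from the operators alone, a Fourier--Stieltjes transform that vanishes off the set of frequencies and is bounded below on it. We then use the method of It\^o and Amemiya \cite{IA}.

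Theorem \ref{tmain} is proved in Section \ref{s2} and applied to differential operators in Section \ref{s3}. There we characterize the bounded Sturm--Liouville cosine families by their spectra, and show that all the moments-preserving families of \cite{BG} are unbounded. In Section \ref{s4} we prove that $\|\cic(t)\|$ is comparable to $|t|^{1/4}$ for large $|t|$.

Section \ref{s5} concerns the Kirchhoff Laplacian on a compact metric graph. Its cosine family is bounded precisely when the frequencies form a finite union of progressions, and otherwise grows at least like $t^{1/2}$. For a graph with $N$ edges of rationally independent lengths and at least three vertices, none of degree two, the exact rate is $t^{(N-1)/2}$. The closest earlier work is that of Kurasov and Sarnak \cite{KS} on the Fourier transform of the counting measure of the frequencies. They proved a polynomial upper bound for its total variation and, using a theorem of Meyer, showed that it need not be translation bounded.

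\section{Bounded cosine families in $C(K)$ and $L^1$: a structure theorem}\label{s2}

Scalars are complex. A \emph{progression} is a set $\alpha+\beta\Z\subset\R$ with $\beta>0$. A subset of it has \emph{density one} if the corresponding indices have natural density one in $\Z$. We write $a\lesssim b$ if $a$ is at most a constant multiple of $b$, and $a\asymp b$ if also $b\lesssim a$.

Let $\Gamma$ be a countable abelian group and $G$ its compact dual. We regard elements of $\Gamma$ as functions on $G$, and put $\hat\mu(\gamma)=\int\gamma\ud\mu$ for $\mu\in M(G)$. These transforms, normed by $\|\hat\mu\|_B=\|\mu\|$, form a Banach algebra $B(\Gamma)$. It is closed under conjugation and contains the indicators of cosets \cite{rudin}. By the Riesz representation theorem, $\|f\|_B\le M$ if and only if
\[
\Big|\sum c_\gamma f(\gamma)\Big|\le M\Big\|\sum c_\gamma\gamma\Big\|_\infty
\]
for all trigonometric polynomials. Hence closed balls of $B(\Gamma)$ are closed under pointwise limits, and $\|\cdot\|_B$ satisfies Minkowski's inequality for pointwise integrals.

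Our first lemma belongs to the theory of quasi-idempotent measures \cite{RW,HP}. We give a full proof of the form we need; its first two steps follow \cite{IA}.

\begin{lem}\label{cover}
Suppose that $|\hat\mu|\ge\delta>0$ on $\Lambda=\{\hat\mu\ne0\}$. Call a subgroup of $\Gamma$ admissible if finitely many translates of $\Lambda$ cover it. Then $\Lambda$ is covered by finitely many cosets of admissible subgroups.
\end{lem}

\begin{proof}
\textbf{Step 1.} Call a set \emph{small} if it has such a cover, and suppose that $\Lambda$ is not small. Let
\[
\mathcal K_0=\bigcap_{S\ \rm small}\overline{\{\gamma\mu:\gamma\notin S\}},\qquad
\mathcal K=\{\nu\in\mathcal K_0:|\hat\nu(0)|\ge\delta\},
\]
with weak$^*$ closures. The set $\mathcal K_0$ is invariant under multiplication by characters. Each of its elements has the form $h\mu$ with $|h|\le1$, and every non-zero value of its transform has modulus at least $\delta$. The compact set $\mathcal K$ is non-empty, because no small set contains $\Lambda$. Choose $\nu\in\mathcal K$ of minimal norm, and let $\Lambda'=\{\hat\nu\ne0\}$.

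\textbf{Step 2.} If $h$ is in the weak closure of $\Lambda'$ in $L^2(|\nu|)$, then $|h|\le1$ and $h\nu\in\mathcal K$. Minimality forces $|h|=1$ almost everywhere. The weak closure thus lies on a sphere, and so it is norm compact.

Let $H$ be the group generated by those $\gamma$ for which $\int|\gamma-1|\ud|\nu|<\delta$. Translation by such a $\gamma$ changes $\hat\nu$ by less than $\delta$, so $\Lambda'+H=\Lambda'$. By compactness, $\Lambda'$ is a finite union of cosets of $H$. Since $0\in\Lambda'$, one of them is $H$.

\textbf{Step 3.} Let $m$ be the image of $|\nu|$ in $\widehat H=G/H^\perp$. As $H$ is totally bounded in $L^1(m)$, finitely many translates of $\{|\hat m|>\|m\|/2\}$ cover $H$. So $|\hat m|^2$ has positive mean, and $m$ has an atom by Wiener's lemma. In other words, there is a coset $D$ of $H^\perp$ with $|\nu|(D)>0$. Then also $|\mu|(D)>0$.

Choose $\gamma$ with $\int_D\gamma\ud\mu\neq0$. The image $m'$ of $\gamma\mu$ in $\widehat H$ has an atom at $D$. Hence there is a trigonometric polynomial $p$ on $\widehat H$ with
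\[
|p(D)\,m'(\{D\})|>\int_{\widehat H\setminus\{D\}}|p|\ud|m'|.
\]
It follows that $\int hp\ud m'\ne0$ for every $h\in H$. So for every $h\in H$ we have $\gamma+h+h'\in\Lambda$ for some $h'$ in the finite spectrum of $p$. Thus $H$ is admissible.

\textbf{Step 4.} Let $m_D$ be the Haar measure of $H^\perp$, translated to $D$. By Step 2, $\nu$ is a finite sum of $H^\perp$-invariant measures multiplied by characters. Therefore $0\ne\nu|_D\ll m_D$.

Let $\mu=\mu_a+\mu_s$ be the Lebesgue decomposition with respect to $m_D$. Write $\nu=\lim\gamma_\iota\mu$, with a net $(\gamma_\iota)$ that eventually leaves every small set. By Step 3, this net tends to infinity in $\Gamma/H$, the dual of $H^\perp$. The Riemann--Lebesgue lemma gives $\gamma_\iota\mu_a\to0$ weak$^*$. So $\nu=\lim\gamma_\iota\mu_s\ll|\mu_s|$ is singular with respect to $m_D$, a contradiction.
\end{proof}

\begin{lem}\label{line}
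Let $\Gamma\subset\R$, and let $f\in B(\Gamma)$ take values in $V=\{0\}\cup[\delta,\infty)$, where $\delta>0$. Suppose that $\Lambda=\{f\neq0\}$ has no accumulation point in $\R$. Then, apart from a finite set, $\Lambda$ is contained in finitely many progressions, in each of which it has density one.
\end{lem}

\begin{proof}
An admissible subgroup has no accumulation point, so it is cyclic or trivial. By Lemma \ref{cover}, it suffices to consider the part of $\Lambda$ in a single progression contained in $\Gamma$, which we identify with $\Z$.

There we have $f=f_d+f_c$, the transforms of a discrete and of a continuous measure. The sequence $f_d$ is almost periodic, and $|f_c|$ has mean zero by Wiener's lemma. The almost periodic sequence $\operatorname{dist}(f_d,V)\le|f_c|$ therefore vanishes. So $\min(1,|f_d|/\delta)$ is almost periodic with values $0$ and $1$, and hence periodic.

In the residue classes where $f_d\ne0$, the set $\Lambda$ has density one. In the others it has density zero. Apply Lemma \ref{cover} to the restriction of $f$ to a class of the second kind. No non-trivial subgroup is admissible, so $\Lambda$ meets the class in a finite set.
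\end{proof}

The next proposition produces a function $f$ as above. In it, $K$ is a compact Hausdorff space and $\rho$ is a Radon probability measure on $K$.

\begin{prop}\label{kernel}
Let $E_\gamma$, $\gamma\in\Gamma$, be operators in $C(K)$ such that
\begin{equation}\label{pos}
\Big\|\sum a_\gamma E_\gamma\Big\|\le M
\end{equation}
whenever $\sum a_\gamma\gamma$ is a non-negative trigonometric polynomial with $a_0=1$.
\begin{enumerate}[\rm(a)]
\item There are a finite measure $\nu$ on $K\times K$ and functions $e_\gamma,\Phi\in L^1(\nu)$ such that
\[
\int_K u\,E_\gamma v\ud\rho=\int_{K\times K}u(x)v(y)e_\gamma(x,y)\ud\nu,\qquad u,v\in C(K),
\]
$\int\Phi\ud\nu\le M$, and $\|\gamma\mapsto e_\gamma(z)\|_B\le\Phi(z)$ for almost all $z\in K\times K$.
\item There is an $f\in B(\Gamma)$ which vanishes wherever $E_\gamma=0$, and satisfies
\[
f(\gamma)\ge M^{-1}\|E_\gamma\|^2_{C(K)\to L^1(\rho)},\qquad\gamma\in\Gamma.
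\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) For an operator $S$ in $C(K)$ and $x\in K$,
\[
\Big|\sum_i u_i(x)Sv_i(x)\Big|\le\|S\|\,\Big\|\sum_i u_i(x)v_i\Big\|_\infty\le\|S\|\,\Big\|\sum_i u_i\otimes v_i\Big\|_\infty .
\]
Hence $u\otimes v\mapsto\int u\,Sv\ud\rho$ defines a measure $m_S$ on $K\times K$. It is linear in $S$, and $\|m_S\|\le\|S\|$. As $\Gamma$ is countable, we can write $m_{E_\gamma}=e_\gamma\nu$ with a single finite positive measure $\nu$.

Take Fej\'er kernels on $G$, that is, non-negative trigonometric polynomials $\sum a_{k,\gamma}\gamma$ with $a_{k,0}=1$ and $\lim_k a_{k,\gamma}=1$. Applying \eqref{pos} to their translates gives
\[
\int\Big|\sum_\gamma a_{k,\gamma}\overline{\gamma(g)}e_\gamma(z)\Big|\ud\nu(z)\le M,\qquad g\in G.
\]
The integral over $g\in G$ of the integrand is $\Phi_k(z):=\|\gamma\mapsto a_{k,\gamma}e_\gamma(z)\|_B$. So $\int\Phi_k\ud\nu\le M$. By Fatou's lemma, $\Phi=\liminf\Phi_k$ has the required properties.

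(b) Note that $|e_\gamma|\le\Phi$. With the convention $0/0=0$, put
\[
f(\gamma)=\int\frac{|e_\gamma|^2}{\Phi}\ud\nu .
\]
As a function of $\gamma$, the integrand has $B$-norm at most $\Phi$. Thus $f\in B(\Gamma)$. If $E_\gamma=0$, then $e_\gamma=0$ and $f(\gamma)=0$. Finally, by the Cauchy--Schwarz inequality,
\[
\|E_\gamma\|^2_{C(K)\to L^1(\rho)}\le\Big(\int|e_\gamma|\ud\nu\Big)^2\le Mf(\gamma).\qedhere
\]
\end{proof}

\begin{defn}\label{deloc}
Let $A$ have compact resolvent and generate a strongly continuous cosine family or semigroup $U$ in a Banach space $X$. A real number $\omega$ is a \emph{frequency} if $-\omega^2$ (for a cosine family) or $i\omega$ (for a semigroup) is an eigenvalue of $A$. The set of frequencies is denoted by $\Lambda$.

We call $U$ \emph{delocalized} if corresponding eigenvectors $\varphi_\omega$, $\omega\in\Lambda$, of norm one can be chosen so that one of the following holds.
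\begin{itemize}
\item[(C)] $X$ is a complemented subspace of some $C(K)$, and $\inf_\omega\int|\varphi_\omega|\ud\rho>0$ for some Radon probability measure $\rho$ on $K$.
\item[(L)] $X=L^1(\rho)$ for a probability measure $\rho$, and the $\varphi_\omega$ are uniformly integrable.
\end{itemize}
\end{defn}

\begin{thm}\label{tmain}
For a delocalized cosine family or semigroup $U$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\sup_{t\ge0}\|U(t)\|<\infty$.
\item There are real numbers $\alpha_1,\dots,\alpha_n$ and strongly continuous periodic functions $V_1,\dots,V_n:\R\to\mathcal L(X)$ such that
\[
U(t)-\sum_{j=1}^n\e^{i\alpha_jt}V_j(t)\longrightarrow0\quad\text{strongly as }t\to\infty.
\]
\end{enumerate}
For a cosine family the difference in {\rm(ii)} can be taken to vanish identically. Moreover, if {\rm(i)} holds then, apart from a finite set, $\Lambda$ is contained in finitely many progressions, in each of which it has density one.
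\end{thm}

\begin{proof}
By the uniform boundedness principle, (ii) implies (i). Assume that $\|U(t)\|\le M$ for $t\ge0$.

\textbf{Step 1.} The Laplace transform $\widehat U(\lambda)$ equals $\lambda(\lambda^2-A)^{-1}$ or $(\lambda-A)^{-1}$. It is meromorphic in $\C$, and its norm is at most $M/\re\lambda$ for $\re\lambda>0$. Its poles on the imaginary axis are therefore simple, and the limits
\[
E_\omega=\lim_{\eps\downarrow0}\eps\int_0^\infty\e^{-(\eps+i\omega)t}U(t)\ud t,\qquad\omega\in\R,
\]
exist. They vanish for $\omega\notin\Lambda$. For $\omega\in\Lambda$, the operator $E_\omega$ is the spectral projection onto the corresponding eigenspace, multiplied by $\frac12$ if $U$ is a cosine family and $\omega\neq0$.

Let $\Gamma$ be the group generated by $\Lambda$. Each real $t$ defines a point $\gamma\mapsto\e^{-i\gamma t}$ of $G$. If $\sum a_\gamma\gamma$ is non-negative with $a_0=1$, then $t\mapsto\sum a_\gamma\e^{-i\gamma t}$ is non-negative with mean one. Hence \eqref{pos} holds in $X$.

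\textbf{Step 2.} In case (C), let $\Pi$ be a projection of $C(K)$ onto $X$. We apply Proposition \ref{kernel} to the operators $E_\gamma\Pi$. Testing on $\varphi_\omega$ shows that their norms from $C(K)$ to $L^1(\rho)$ are bounded below on $\Lambda$.

In case (L), we apply it to the adjoints $E_\gamma^*$ in $L^\infty(\rho)$, which is a space $C(K)$. The function $\psi_\omega=E_\omega^*(\overline{\operatorname{sgn}\varphi_\omega})$ satisfies $\|\psi_\omega\|_\infty\le M$ and $\int\psi_\omega\varphi_\omega\ud\rho\ge\frac12$. Choose $k$ such that
\[
\int_{\{|\varphi_\omega|>k\}}|\varphi_\omega|\ud\rho\le\frac1{4M},\qquad\omega\in\Lambda.
\]
Then $\|\psi_\omega\|_{L^1}\ge1/(4k)$, which is the required lower bound.

In both cases Proposition \ref{kernel}(b) and Lemma \ref{line} give the assertion about $\Lambda$.

\textbf{Step 3.} Let $Y$ be the linear span of the ranges of the $E_\omega$. For a bounded semigroup with compact resolvent, $X=\overline Y\oplus X_0$, where $U(t)\to0$ strongly on $X_0$ \cite[Thm.~V.2.14, Cor.~V.2.15]{EN}.

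For a cosine family, $\overline Y=X$. Indeed, suppose that $x^*$ annihilates $Y$, and let $x\in X$. The function $h(\lambda)=x^*(\widehat U(\lambda)x)$ is odd and entire, with $|h(\lambda)|\lesssim1/|\re\lambda|$. Hence $|(1+\lambda^2/R^2)h(\lambda)|\lesssim1/R$ on the circle $|\lambda|=R$. The maximum principle gives $h=0$, so $x^*=0$. In this case we put $X_0=\{0\}$.

\textbf{Step 4.} For $x\in Y$ we have the finite sum $U(t)x=\sum\e^{i\omega t}E_\omega x$. Applying \eqref{pos} to translates of Fej\'er kernels gives $\|\sum\gamma(g)E_\gamma x\|\le M\|x\|$ for all $g\in G$. Integrating against a measure, we obtain
\begin{equation}\label{calc}
\Big\|\sum b(\gamma)E_\gamma x\Big\|\le M\|b\|_B\|x\|,\qquad b\in B(\Gamma),\ x\in Y.
\end{equation}

Cover $\Lambda$ by progressions $\alpha_j+\beta_j\Z$, $j=1,\dots,n$. Let $Q_j$ consist of the points of $\Gamma$ that lie in the $j$th progression and in no earlier one. Its indicator belongs to $B(\Gamma)$. By \eqref{calc}, the operators
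\[
V_j(t)x=\sum_{\omega\in Q_j}\e^{i(\omega-\alpha_j)t}E_\omega x,\qquad x\in Y,
\]
are bounded uniformly in $t$. Extend them to $\overline Y$ by continuity, and by zero to $X_0$. Then $V_j$ is strongly continuous with period $2\pi/\beta_j$, and $U(t)=\sum\e^{i\alpha_jt}V_j(t)$ on $\overline Y$.
\end{proof}

\begin{rem}
Some hypothesis on eigenfunctions is needed. Multiplication by $(\cos\omega_kt)_k$ is a bounded cosine family in $c_0$ for any real $\omega_k\to\infty$.

The choice of spaces matters too. In $L^p(\T)$, $1<p<\infty$, the characters $\e^{i2^kx}$ span a complemented subspace, in which they form an unconditional basis \cite{zygmund}. In the d'Alembert cosine family we may therefore replace their frequencies by arbitrary $\omega_k\to\infty$. The resulting family is bounded and has unimodular eigenfunctions, yet its frequencies need not lie in finitely many progressions.
\end{rem}

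\section{Realizations of differential operators}\label{s3}

In this section $X$ is $L^1([0,1],\C^N)$, or a closed subspace of finite codimension in $C([0,1],\C^N)$. The latter space is $C(K)$, where $K$ consists of $N$ copies of the interval, and we let $\rho$ be normalized Lebesgue measure on $K$. After rescaling the edges, this covers compact metric graphs. Consider
\[
\mathcal L_1f=af'+qf,\qquad\mathcal L_2f=af''+bf'+qf .
\]
Here $b$ and $q$ are continuous complex matrix functions. The matrix $a$ is real, diagonal, invertible and of class $C^1$, and for $\mathcal L_2$ it is positive. A \emph{realization} of $\mathcal L_k$ is any operator $A$ in $X$ with $D(A)\subset W^{k,1}$ and $Af=\mathcal L_kf$.

\begin{thm}\label{ode}
Every cosine family generated by a realization of $\mathcal L_2$, and every semigroup generated by a realization of $\mathcal L_1$, is delocalized. Hence Theorem \ref{tmain} applies to it. In particular, such a cosine family is bounded if and only if it has the form \eqref{intro}.
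\end{thm}

\begin{proof}
By the closed graph theorem, the resolvent maps $X$ boundedly into $W^{1,1}$, and even into $C^1$ if $X$ consists of continuous functions. So it is compact. Both (C) and (L) will follow once we show that
\begin{equation}\label{flat}
\|\varphi_\omega\|_\infty\lesssim\|\varphi_\omega\|_{L^1}\qquad\text{for all large }|\omega|.
\end{equation}

If $\mathcal L_1\varphi=i\omega\varphi$, then $|(|\varphi|^2)'|\lesssim|\varphi|^2$ uniformly in $\omega$, because $i\omega a^{-1}$ is skew-adjoint. Gronwall's lemma gives \eqref{flat}.

If $\mathcal L_2\varphi=-\omega^2\varphi$ and $|\omega|\ge1$, let $h=|\varphi|^2+\omega^{-2}\langle a\varphi',\varphi'\rangle$. Then
\[
h'=\omega^{-2}\big(\langle a'\varphi',\varphi'\rangle-2\re\langle b\varphi'+q\varphi,\varphi'\rangle\big).
\]
Thus $|h'|\lesssim h$, and so $\max h\lesssim\int h$. Integration by parts gives
\[
\int h=2\int|\varphi|^2+O(|\omega|^{-1}\max h).
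\]
For large $|\omega|$ it follows that $\|\varphi\|_\infty^2\lesssim\int|\varphi|^2\le\|\varphi\|_\infty\|\varphi\|_{L^1}$.
\end{proof}

For the Laplace operator, density one can be improved to equality. We will use the Carlson--Beurling inequality: every $b\in H^1(\R)$ is the Fourier transform of a measure on $\R$ of norm
\begin{equation}\label{CB}
\|b\|_{B}\lesssim\big(\|b\|_{L^2}\|b'\|_{L^2}\big)^{1/2}.
\end{equation}

\begin{prop}
Let $X\subset C([0,1],\C^N)$, and let $a$ be constant. If a realization of $f\mapsto af''$ generates a bounded cosine family, then $\Lambda$ differs by a finite set from a finite union of progressions.
\end{prop}

\begin{proof}
For $|\omega|\ge1$, let $(u_i)$ be an $L^2(\rho)$-orthonormal basis of the solutions of $au''=-\omega^2u$, and put $\kappa_\omega(x,y)=\sum_i\overline{u_i(x)}u_i(y)$. On the $k$th interval the solutions are spanned by $\e^{\pm i\omega x/\sqrt{a_k}}$. The inverse Gram matrix of these two functions is a constant plus a term which, together with its $\omega$-derivative, is $O(1/|\omega|)$. By \eqref{CB}, $\kappa_\omega(x,y)$ therefore extends to all real $\omega$, continuously in $(x,y)$, with $\|\omega\mapsto\kappa_\omega(x,y)\|_B\lesssim1$.

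Apply Proposition \ref{kernel}(a) to $E_\omega\Pi$. The function $\omega\mapsto\int\kappa_\omega e_\omega\ud\nu$ belongs to $B(\Gamma)$ and vanishes off $\Lambda$. For $|\omega|\ge1$ it equals
\[
\sum_i\int\overline{u_i}\,E_\omega\Pi u_i\ud\rho=\tr(E_\omega\Pi)=\tfrac12\dim\ker(\omega^2+A).
\]
Changing finitely many values, we see that $\omega\mapsto\dim\ker(\omega^2+A)$ is in $B(\Gamma)$. Its values are integers between $0$ and $2N$. So the indicator of $\Lambda$ is a polynomial in it, and belongs to $B(\Gamma)$ as well.

By Helson's theorem \cite[\S3.1]{rudin}, a sequence of zeros and ones in $B(\Z)$ is periodic outside a finite set. Hence $\Lambda$ is cofinite in each progression given by Theorem \ref{tmain}.
\end{proof}

\begin{cor}\label{test}
Let $U$ be bounded and delocalized, and let $\beta>0$. If $\operatorname{dist}(\omega,\beta\Z)\to0$ as $|\omega|\to\infty$ in $\Lambda$, then all but finitely many frequencies belong to $\beta\Z$.
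\end{cor}

\begin{proof}
Suppose that $\Lambda$ has density one in $\alpha+\beta'\Z$. Then $\e^{2\pi i(\alpha+\beta'n)/\beta}\to1$ along a set of indices containing infinitely many pairs $n,n+1$. This forces first $\beta'\in\beta\Z$ and then $\alpha\in\beta\Z$.
\end{proof}

\begin{ex}[Sturm--Liouville operators]
Let $Af=f''+qf$ in $C[0,1]$, with $q$ real and with real Robin conditions $f'(0)=h_0f(0)$, $f'(1)=h_1f(1)$. By \cite{CKW} and bounded perturbation, $A$ generates a cosine family. Its eigenvalues are $-\omega_n^2$, $n\ge0$, with $\omega_n=\pi n+O(1/n)$. \emph{The family is bounded if and only if no eigenvalue is positive and $\omega_n=\pi n$ for all large $n$.}

Necessity follows from Corollary \ref{test}. Conversely, the eigenfunctions span a dense subspace of $H^1(0,1)$, hence of $C[0,1]$. After splitting off finitely many of them, the family has period $2$.
\end{ex}

\begin{ex}[Moments]
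Let $F_jf=\int_0^1x^jf(x)\ud x$. By \cite{BG}, a realization of the Laplace operator in $C[0,1]$ generates a cosine family preserving two different moments precisely when these are $F_0$ and some $F_j$, $j\ge1$. \emph{All these families are unbounded.}

Indeed, the domain has codimension two in $C^2[0,1]$, so it is given by $F_0f''=F_jf''=0$. The non-zero frequencies are thus the zeros of $\sin(\omega/2)$ and those of
\[
\int_0^1x^j\sin\omega(x-\tfrac12)\ud x=-\frac{\cos(\omega/2)}{\omega}+\frac{c_j\sin(\omega/2)}{\omega^2}+O(\omega^{-3}),
\]
where $c_1=2$ and $c_j=j$ for $j\ge2$. The large zeros of the second kind approach the odd multiples of $\pi$ without being equal to them. So Corollary \ref{test} applies.
\end{ex}

\section{Asymptotic behavior of $\cic$}\label{s4}

Recall that $\cic$ is generated by $f\mapsto f''$ with the conditions $f'(0)=f'(1)=f(1)-f(0)$. We use two facts from \cite[Sections 3 and 4]{BM}. On functions that are even about $\frac12$, the family is contractive. On odd functions, in the variable $y=2x-1\in[0,1]$, it is the cosine family $C_{\rm odd}$ in $C_0(0,1]$ generated by $4f''$ with $f'(1)=f(1)$.

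The corresponding operator in $L^2(0,1)$ is self-adjoint. Its eigenfunctions are $y$ and $\sin\kappa_ny$, $n\ge1$, where $\kappa_n$ are the positive roots of $\tan\kappa=\kappa$. With $\nu_n=(n+\frac12)\pi$, they satisfy $\kappa_n+\arctan(1/\kappa_n)=\nu_n$. By the implicit function theorem, for $n\geq n_0$,
\begin{equation}\label{theta}
\kappa_n=\nu_n-\theta(\nu_n),\qquad\theta(\nu)=\nu^{-1}+O(\nu^{-3}),
\end{equation}
where $\theta$ is odd and analytic in $1/\nu$ for large $|\nu|$.

\begin{lem}\label{model}
Let $\psi_n(y)=\sqrt2\sin\nu_ny$ and
\[
D(t)f=\sum_{n\ge n_0}\cos(2\kappa_nt)\langle f,\psi_n\rangle\psi_n .
\]
Then $C_{\rm odd}(t)-D(t)$ is bounded in the supremum norm, uniformly in $t$.
\end{lem}

\begin{proof}
The normalized eigenfunctions are $\varphi_n=\sqrt{2(1+\kappa_n^{-2})}\sin\kappa_ny$. By \eqref{theta},
\[
\varphi_n-\psi_n=-\sqrt2\,\nu_n^{-1}y\cos\nu_ny+O(n^{-2})
\]
uniformly in $y$. Apart from finitely many bounded terms, $C_{\rm odd}(t)f-D(t)f$ equals
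\[
\sum_{n\ge n_0}\cos(2\kappa_nt)\big[\langle f,\varphi_n\rangle(\varphi_n-\psi_n)+\langle f,\varphi_n-\psi_n\rangle\psi_n\big].
\]
The systems $(\varphi_n)$ and $(\sqrt2\cos\nu_ny)$ are orthonormal. By the inequalities of Cauchy--Schwarz and Bessel, the sum is $O(\|f\|_{L^2})$, uniformly in $t$ and $y$.
\end{proof}

\begin{thm}\label{quarter}
We have $\|\cic(t)\|\asymp|t|^{1/4}$ for all sufficiently large $|t|$.
\end{thm}

\begin{proof}
It suffices to prove this for $D(t)$ with $t$ large and positive. Put $R=t^{1/2}$.

\textbf{Step 1.} Let $b$ be the Fourier transform of a measure on $\R$. Extend $f$ to be odd about $0$ and even about $1$, and convolve with the even part of the measure. This shows that the multiplier $\psi_n\mapsto\frac12(b(\nu_n)+b(-\nu_n))\psi_n$ has norm at most $\|b\|_B$.

Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The part of $D(t)$ with the extra factor $\chi(\nu_n/R)$ has $O(R)$ terms. By the Cauchy--Schwarz inequality, its norm is $O(R^{1/2})$. The remaining part is the multiplier given by
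\[
b(\nu)=\e^{2i\nu t}\Big(1-\chi(\nu/R)+\sum_{k\ge0}b_k(\nu)\Big),
\]
where, with $L=2^kR$,
\[
b_k(\nu)=\big(\chi(\nu/2L)-\chi(\nu/L)\big)\big(\e^{-2it\theta(\nu)}-1\big).
\]
The function $b_k$ is supported in $L\le|\nu|\le4L$, and satisfies $|b_k|\lesssim1$ and $|b_k'|\lesssim t/L^2$. So \eqref{CB} gives $\|b_k\|_B\lesssim(t/L)^{1/2}$. Summing over $k$, we get $\|b\|_B\lesssim(t/R)^{1/2}$. Altogether, $\|D(t)\|\lesssim t^{1/4}$.

\textbf{Step 2.} We use van der Corput's inequality \cite[Ch.~V, \S4]{zygmund}: if $|\phi''|\asymp\lambda$ on $[R,2R]$, then $|\sum_{R\le n<2R}\e^{i\phi(n)}|\lesssim R\lambda^{1/2}+\lambda^{-1/2}$. By \eqref{theta}, it applies with $\lambda=t/R^3=1/R$ and gives
\begin{equation}\label{vdc}
\Big|\sum_{R\le n<2R}\e^{i(sn+c\kappa_nt)}\Big|\lesssim R^{1/2},\qquad s\in\R,\ c=\pm2,\pm4 .
\end{equation}
Let $f=\sum_{R\le n<2R}\cos(2\kappa_nt)\psi_n(1)\psi_n$. Since $\psi_n(1)=(-1)^n\sqrt2$, inequality \eqref{vdc} shows that $\|f\|_\infty\lesssim R^{1/2}$, and also that
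\[
D(t)f(1)=\sum_{R\le n<2R}(1+\cos4\kappa_nt)=R+O(R^{1/2}).
\]
Hence $\|D(t)\|\gtrsim R^{1/2}=t^{1/4}$.
\end{proof}

\section{Asymptotic behavior of waves on metric graphs}\label{s5}

Let $\mathcal G$ be a finite connected metric graph with $N$ edges. Let $C(t)$ be the cosine family in $C(\mathcal G)$ generated by the Laplacian with Kirchhoff conditions, and put
\[
\mathcal M(t)=\sup_{0\le s\le t}\|C(s)\|.
\]

Each edge gives two directed \emph{bonds} $b,\bar b$ of length $\ell_b$. We write $f_b$ for $f$ in the coordinate $x\in[0,\ell_b]$ along $b$. If $c$ ends at the vertex $v$ where $b$ starts, put $S_{bc}=2/\deg v-\delta_{b\bar c}$; otherwise put $S_{bc}=0$. The matrix $S$ is orthogonal. The method of images gives
\begin{equation}\label{images}
(C(t)f)_b(x)=\tfrac12\big[g_b(t-x)+g_{\bar b}(t-\ell_b+x)\big],\qquad t\ge0,
\end{equation}
where
\begin{equation}\label{rec}
g_b(-x)=f_b(x)\quad(0\le x\le\ell_b),\qquad g_b(s)=\sum_cS_{bc}\,g_c(s-\ell_c)\quad(s>0).
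\end{equation}
Indeed, \eqref{rec} is d'Alembert's formula combined with the vertex conditions.

Let $d$ be the dimension of the span of the lengths over $\mathbb Q$. Write $\ell_b=m_b\cdot\tau$, where the vectors $m_b=m_{\bar b}$ generate $\Z^d$ and $\tau\in\R^d$ has rationally independent coordinates. Define
\[
W(\theta)=S\operatorname{diag}(\e^{im_b\cdot\theta}),\qquad P=\det(I-W),\qquad T=(I-W)^{-1}.
\]
The frequencies are the real zeros of $\omega\mapsto P(\omega\tau)$; see, e.g., \cite{kurasov}.

Let $P_1,\dots,P_J$ be the distinct irreducible factors of $P$ in the ring of Laurent polynomials in the variables $\e^{i\theta_k}$. Let $r_j$ be the dimension of the Newton polytope of $P_j$, which is the convex hull of its exponents. We put $r=\max_jr_j$, so that $1\le r\le d$.

For real $\theta$ and $\eps>0$ we have $\|W(\theta+i\eps\tau)\|\le\e^{-\eps\ell_{\min}}$. At such points the Neumann series gives
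\[
T(\theta)=\sum_{n\in\Z^d}T_n\e^{in\cdot\theta}.
\]
Here $T_n=0$ unless $n$ is a sum of vectors $m_b$, in which case $|n|\lesssim n\cdot\tau$. Call an interval of length at most $\ell_{\min}/2$ a \emph{window}. Let $w(t)$ be the supremum of $\sum_{n\cdot\tau\in I}\|T_n\|$ over all windows $I\subset[0,t]$.

\begin{lem}\label{window}
The matrices $T_n$ are uniformly bounded, and
\[
\mathcal M(t)\lesssim w(t)\lesssim\mathcal M(t+2\ell_{\max}),\qquad w(t)\lesssim(1+t)^{(d-1)/2}.
\]
\end{lem}

\begin{proof}
Let $h_c(s)=f_c(\ell_c-s)$ for $0<s<\ell_c$, and $h_c=0$ elsewhere. Iterating \eqref{rec}, we get
\begin{equation}\label{paths}
g(s)=\sum_nT_nS\,h(s-n\cdot\tau),\qquad s>0,\ s\notin\Z^d\cdot\tau .
\end{equation}
Together with \eqref{images}, this gives the first inequality.

For the second, fix a bond $b$ and a window $[s,s+\ell_{\min}/2]$ with $0\le s\le t$. Choose $x\in(\ell_b/2,\ell_b)$ and $t'$ such that $s+\ell_{\min}/2<t'-x<s+\ell_{\min}$. We can arrange that none of $2t'$, $2x$, $2(t'\pm x)$ belongs to the countable set $\Z^d\cdot\tau$. Then \eqref{images} and \eqref{paths} express $(C(t')f)_b(x)$ as a combination of values of $f$ at \emph{distinct} points. The coefficients include $\frac12(T_nS)_{bc}$ for all $c$ and all $n$ with $n\cdot\tau$ in the window. The sum of their moduli is therefore at most $\|C(t')\|$. Now sum over $b$.

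Finally, \eqref{rec} and \eqref{paths} make sense for arbitrary functions $f_c\in L^2(0,\ell_c)$. As $S$ is orthogonal, $\sum_c\int_{s-\ell_c}^s|g_c|^2$ does not depend on $s\ge0$. Take $h=v1_{(0,\eta)}$, with $v\in\C^{2N}$, and let $\eta\to0$. This gives
\[
\sum_{n\cdot\tau\in I}|T_nSv|^2\le|v|^2
\]
for every window $I$. If $I\subset[0,t]$, the sum has $O((1+t)^{d-1})$ non-zero terms. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Let $\Sigma_j$ be the real zero set of $P_j$. We use the coordinates $\theta=\theta'+s\tau$, with $\theta'\perp\tau$. For real $\theta'$ and non-real $s$, either $W$ or $W^{-1}$ is a strict contraction. So all zeros of $s\mapsto P_j(\theta'+s\tau)$ are real. Such zeros exist, by Hadamard's theorem, since this function is an exponential sum with at least two terms. Thus $\Sigma_j$ has positive $(d-1)$-dimensional measure.

A Laurent polynomial not divisible by $P_j$ vanishes only on a null subset of $\Sigma_j$, because the common zero set has dimension at most $d-2$. This applies to the other factors of $P$. It also applies to $\partial_\tau P_j$, which has no new exponents and is not a constant multiple of $P_j$. By the implicit function theorem, near almost every point of $\Sigma_j$ we therefore have
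\begin{equation}\label{sheet}
P=u\cdot(s-s_0(\theta'))^k,
\end{equation}
where $u\ne0$ is analytic, $k\ge1$, and $s_0$ is real analytic. We call the graph of such an $s_0$ a \emph{sheet} of $\Sigma_j$.

\begin{lem}\label{curv}
Every sheet of $\Sigma_j$ has a point at which the Hessian of $s_0$ has rank at least $r_j-1$.
\end{lem}

\begin{proof}
Suppose that the maximal rank is $k<r_j-1$, and pass to an open part of the sheet where it is attained. A graph whose Hessian has constant rank $k$ is foliated by open pieces of affine subspaces of dimension $d-1-k$ \cite{HN}. We have $d-1-k>d-r_j$. So through every point $\theta$ of this part there passes a segment in $\Sigma_j$, with a direction $v$ such that $n\cdot v$ is not constant on the exponents $n$ of $P_j$.

Group the terms of $P_j$ according to the value of $n\cdot v$. Since $P_j$ vanishes on the segment, each group vanishes at $\theta$. No group is divisible by $P_j$, for its Newton polytope has width zero in the direction $v$. But $P_j$ has only finitely many partial sums. Hence these points $\theta$ form a null subset of $\Sigma_j$, a contradiction.
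\end{proof}

\begin{thm}\label{graphs}
\begin{enumerate}[\rm(a)]
\item For $t\ge1$ we have $t^{(r-1)/2}\lesssim\mathcal M(t)\lesssim t^{(d-1)/2}$.
\item The cosine family is bounded if and only if $r=1$, and if and only if the frequencies form a finite union of progressions. Otherwise $\mathcal M(t)\gtrsim t^{1/2}$.
\item Suppose that $\mathcal G$ has at least three vertices, none of degree two, and that the lengths of its edges are rationally independent. Then $\mathcal M(t)\asymp t^{(N-1)/2}$ for $t\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The upper bound is contained in Lemma \ref{window}. For the lower bound we may assume that $r\ge2$. Let $L=\operatorname{diag}(\ell_b)$. Since $\partial_\tau W=iWL$, we have
\[
\sigma_\eps(\theta):=\re\tr\big((T(\theta+i\eps\tau)-\tfrac12I)L\big)=\tfrac12\tr L+\re\frac{i\partial_\tau P}{P}(\theta+i\eps\tau).
\]
As $\eps\downarrow0$, these functions converge to a distribution $\sigma$ on $\T^d$ with
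\[
|\hat\sigma(n)|\lesssim\|T_n\|+\|T_{-n}\|.
\]
At real points where $P\ne0$, unitarity of $W$ gives $T+T^*=I$, so the limit is zero there. Near a sheet, \eqref{sheet} then yields
\[
\sigma=\lim_{\eps\downarrow0}\frac{k\eps}{(s-s_0)^2+\eps^2}=k\pi\,\delta(s-s_0(\theta')).
\]

By Lemma \ref{curv}, some sheet has a point with at least $r-1$ non-zero principal curvatures. Let $\sigma_1=\psi\sigma$, where $\psi\ge0$ is a smooth cut-off with small support, positive at this point. Littman's theorem \cite{littman} states that a smooth compactly supported density on such a piece of hypersurface satisfies
\begin{equation}\label{litt}
|\hat\sigma_1(n)|\lesssim|n|^{-(r-1)/2}.
\end{equation}

On the other hand, Poisson summation shows that for $R\ge1$,
\[
\sum_n\e^{-|n|^2/R^2}|\hat\sigma_1(n)|^2\asymp R^d\iint\e^{-R^2\operatorname{dist}(\theta,\vartheta)^2/4}\ud\sigma_1(\theta)\ud\sigma_1(\vartheta)\asymp R .
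\]
In particular, $\sum_{|n|\le R}|\hat\sigma_1(n)|^2\lesssim R$. Consequently, for a small fixed $\eta>0$ and all large $R$,
\[
\sum_{\eta R\le|n|\le R/\eta}|\hat\sigma_1(n)|^2\gtrsim R .
\]
Now $\hat\psi$ decreases rapidly and $\hat\sigma$ is bounded. With \eqref{litt}, this gives
\[
R^{1+(r-1)/2}\lesssim\sum_{|n|\le R/\eta}|\hat\sigma_1(n)|\lesssim1+\sum_{|n|\le2R/\eta}|\hat\sigma(n)|\lesssim R\,w(2|\tau|R/\eta).
\]
Lemma \ref{window} yields the lower bound.

(b) Let $r=1$. Up to a unit, $P_j=1-c_j\e^{in_j\cdot\theta}$, with $n_j$ primitive and $n_j\cdot\tau>0$. Reality of the zeros gives $|c_j|=1$. So the frequencies form a finite union of progressions.

To prove boundedness, note that $\|T(\theta+i\eps\tau)\|\lesssim1/\eps$ for real $\theta$ and $0<\eps\le1$. This has two consequences. First, the poles of $T$ are simple, so $T=Q/\prod_jP_j$ with a matrix $Q$ of Laurent polynomials. Second, $Q/\prod_{i\ne j}P_i$ is bounded on $\Sigma_j$, wherever it is defined.

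Modulo $2\pi\Z^d$, the set $\Sigma_j$ is a translated subtorus of dimension $d-1$. On it, each $P_i$, $i\ne j$, is a non-zero constant or a product of factors $1-c\e^{in\cdot\theta}$ with $n$ primitive and $|c|=1$. Boundedness forces the numerator to vanish on the real zero set of such a factor, and hence to be divisible by it. Cancelling these factors one at a time, we find a matrix $Q_j$ of Laurent polynomials with $Q=Q_j\prod_{i\ne j}P_i$ on $\Sigma_j$.

The matrix $Q-\sum_jQ_j\prod_{i\ne j}P_i$ vanishes on every $\Sigma_j$, so it is divisible by $\prod_jP_j$. Therefore
\[
T=Q_0+\sum_j\frac{Q_j}{1-c_j\e^{in_j\cdot\theta}}
\]
with a further matrix $Q_0$ of Laurent polynomials. Expanding the geometric series shows that $w$ is bounded, and so is $\mathcal M$. If instead $r\ge2$, then $\mathcal M(t)\gtrsim t^{1/2}$ by (a).

It remains to show that $r=1$ if $\Lambda$ is a finite union of progressions. In that case the closure of $\Lambda\tau$ in $\T^d$ is a finite union of cosets of closed subgroups. They are proper, as $P$ vanishes on them. The closure contains every sheet, because the line $\R\tau$ is dense and transversal to the sheets. So the sheets are flat, and $r=1$ by Lemma \ref{curv}.

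(c) Here $d=N$, and we take for $\tau$ the vector of lengths. Then $P$ is a polynomial in the variables $z_e=\e^{i\theta_e}$, with $P(0)=1$. We take the $P_j$ to be polynomials as well. By (a), it suffices to show that $r=N$. (This is close to the irreducibility theorem of Kurasov and Sarnak, presented in \cite{kurasov}; we argue directly.)

Let $e$ and $f$ be edges with exactly one common vertex, of degree $D$, and suppose that $f$ is not a loop. For an edge which is not a loop, and whose other end has degree $D'$, put $\xi=(2/D'-1)z^2$. For a loop, put $\xi=z$. Let $k=2$ if $e$ is a loop, and $k=1$ otherwise. When all the other variables are set to zero, a direct computation shows that $P$ becomes
\[
p=(1-\alpha\xi_e)(1-\beta\xi_f)-\gamma\xi_e\xi_f,\qquad\alpha=\frac{2k}D-1,\quad\beta=\frac2D-1,\quad\gamma=\frac{4k}{D^2},
\]
multiplied by $1-z_e$ if $e$ is a loop.

Write $p=(1-\alpha\xi_e)-(\beta+(\gamma-\alpha\beta)\xi_e)\xi_f$. Since $\beta\gamma\ne0$, the two coefficients are coprime, and their quotient has a simple zero or pole at some $z_e\ne0$. So the quotient is not a square in $\C(z_e)$, and $p$ is irreducible in $\C[z_e,z_f]$. Hence $p$ divides the restriction of some $P_j$.

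On the $z_f$-axis, $p$ coincides with $P$. Thus this $P_j$ is the only factor that is not constant on that axis. Its Newton polytope spans both the $e$ and the $f$ direction. If $e$ is not a loop, the same factor is associated in this way with $e$.

Since $\mathcal G$ has at least three vertices, any two edges that are not loops are linked by a chain of such pairs. Every loop also occurs in a pair. Hence a single $P_j$ has a Newton polytope spanning all $N$ directions.
\end{proof}

For instance, on a star with three edges of rationally independent lengths, $\mathcal M(t)$ grows linearly, although the cosine family is contractive in $L^2$. Some restriction on the graph is needed in (c). For two loops attached to a single vertex, $P=(1-z_1)(1-z_2)(1-z_1z_2)$, so the family is bounded whatever the lengths. When $1<r<d$, the exponents in (a) differ, and we do not know whether the lower one is always exact.

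\end{document}
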